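\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The minimal curve class and graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engel, de Gaay Fortman, and Schreieder attach to a graph $G$ an integer $d(G)$ that obstructs the integral Hodge conjecture for abelian varieties degenerating according to $G$. For graphs of face-width at least $3$ on a fixed closed surface, we show that $d(G)$ is bounded if and only if the graphs omit a minor from one explicit sequence, equivalently, the rational first homology of the surface is spanned by curves meeting $G$ in boundedly many points. In particular, a sufficiently fine graph on a surface is unobstructed at a given odd prime exactly when the surface is the sphere or the projective plane.
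\end{abstract}

\maketitle

\section{Introduction}

A principally polarized complex abelian variety $(X,\Theta)$ of dimension $g$ carries the integral Hodge class
\begin{equation*}
\frac{[\Theta]^{g-1}}{(g-1)!}\in H^{2g-2}(X,\Z),
\end{equation*}
called the \textit{minimal curve class}. It is algebraic on a Jacobian, and twice this class is algebraic on a Prym variety. Engel, de Gaay Fortman, and Schreieder prove in \cite{EGFS1} that it is not algebraic on a very general $X$ of dimension $g\geq 4$.

Their obstruction is combinatorial. A connected graph $G$ prescribes the monodromy of a degeneration of abelian varieties with one parameter for each edge. They define a squarefree integer $d(G)$, and show that if $m$ times the minimal curve class is algebraic on the very general fiber, then $d(G)$ divides $m$. For each prime $p$, the graphs with $p\nmid d(G)$ form a minor-closed class. For $p=2$, this is the class of planar graphs \cite{EGFS1}. Computer calculations show that $3$ divides $d(K_{3,5})$ and $d(K_7)$ \cite{EGFS1,EGFS2}, but to our knowledge the class has not been described for any odd $p$.

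Given the answer for $p=2$, it is natural to compare these classes with the classes of graphs that embed in other surfaces. In this paper, we determine when $d(G)$ stays bounded for graphs of face-width at least $3$ on a closed surface $\Sigma$. These include the graphs of all simplicial triangulations of $\Sigma$.

The answer has a combinatorial form and a metric form. The \textit{tower} $T_n$ consists of three paths with common endpoints, $3n$ rungs that join pairs of these paths in cyclic order, and one edge joining the two endpoints, see \S\ref{sec:towers}. It becomes planar when the last edge is deleted. For a graph $G$ embedded in $\Sigma$, let $h(G)$ be the least integer $L\geq 0$ such that $H_1(\Sigma,\Q)$ is spanned by closed curves meeting $G$ at most $L$ times.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\Sigma$ be a closed surface and $\cG$ a collection of graphs embedded in $\Sigma$ with face-width at least $3$. Then $d$ is bounded on $\cG$ if and only if some tower $T_n$ is a minor of no graph in $\cG$, or equivalently, if and only if $h$ is bounded on $\cG$.
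\end{theorem*}

The proof also decides each prime separately once the face-width is large. If $p$ is odd and $G$ has face-width at least $c(\Sigma)2^{p-1}$, then $p\nmid d(G)$ if and only if $\Sigma$ is the sphere or the projective plane (Corollary \ref{cor:fine}). For every other surface, no multiple of the minimal curve class prime to $p$ is algebraic on the very general fiber.

These results give only a partial solution to the problem of describing the graphs with $p\nmid d(G)$. We do not find the excluded minors for any fixed odd prime, and we do not treat graphs of unbounded genus. Also, a bound on $d(G)$ limits the obstruction but does not by itself produce algebraic cycles. For general graphs, we ask the following.

\begin{question*}
Is $d$ bounded on the class of graphs that have neither $T_n$ nor $K_{3,n}$ as a minor?
\end{question*}

The paper is organized as follows. In \S\ref{sec:background}, we review the invariant $d(G)$ and fix notation for embedded graphs. In \S\ref{sec:obstruction}, we show that every prime divides $d(T_n)$ for large $n$. In \S\ref{sec:short}, we bound $d(G)$ in terms of $\Sigma$ and $h(G)$. In \S\ref{sec:main}, we find a large tower in $G$ when $h(G)$ is large, and deduce the main theorem.

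\section{Background}
\label{sec:background}

\subsection{Flows and solutions}

All graphs are finite and may have loops and parallel edges. The graph $G$ is always connected, has at least one edge, and carries an arbitrary orientation. A \textit{flow} on $G$ with values in an abelian group is a family $(F_e)_{e\in E(G)}$ such that, at every vertex, the incoming and outgoing values have the same sum.

Fix a prime $p$. We view $H^1(G,\F_p)$ as the space of linear forms on $H_1(G,\F_p)$, and write $x_e$ for the form that records the coefficient of the edge $e$. The family $(x_e)$ is a flow. Write $[x]$ for the element of the group algebra $\F_p[H^1(G,\F_p)]$ that corresponds to $x$, and $\epsilon$ for the augmentation.

By a \textit{solution of $G$ mod $p$}, we mean a family $(b_e)_{e\in E(G)}$ in this group algebra such that
\begin{itemize}
\item[-] the $\epsilon(b_e)$ are all equal and nonzero, and
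\item[-] the elements $([x_e]-1)\,b_e$ form a flow on $G$.
\end{itemize}
In the language of \cite[\S 2.3]{EGFS2}, this is a solution of the graphic matroid $M(G)$ in its mod $p$ Albanese graph, with constant nonzero color profile. Following \cite[\S 2.2]{EGFS2}, let $d(G)$ be the product of the primes $p$ for which $G$ has no solution mod $p$. There are only finitely many such primes \cite[Remark 8.5]{EGFS1}.

\begin{remark}
One gets the same integer if the $\epsilon(b_e)$ are only required to be nonzero. Indeed, reducing modulo the square of the augmentation ideal shows that $(\epsilon(b_e)x_e)$ is a flow. So $\epsilon(b_e)$ is constant along every cycle, hence on every block of $G$, and the blocks may be rescaled independently.
\end{remark}

\subsection{Degenerations of abelian varieties}

Let $g=|V(G)|-1$. A \textit{degeneration with graph $G$} is a matroidal family of $g$-dimensional principally polarized abelian varieties associated to $M(G)$, in the sense of \cite{EGFS1}. Such a family degenerates along a normal crossings divisor with one local branch for each edge. The monodromy around the branch of an edge $uv$ is unipotent, and its monodromy form on the lattice $\Z^{V(G)}/\Z$ is $f\mapsto (f(u)-f(v))^2$.

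\begin{theorem}[\cite{EGFS1}]
\label{thm:EGFS}
Let $G$ be a connected graph.
\begin{enumerate}
\item If $G'$ is a connected minor of $G$, then $d(G')$ divides $d(G)$.
\item The integer $d(G)$ is odd if and only if $G$ is planar.
\item If $m$ times the minimal curve class is algebraic on the very general fiber of a degeneration with graph $G$, then $d(G)$ divides $m$.
\end{enumerate}
\end{theorem}

\noindent Statements (1) and (3) are \cite[Proposition 7.2 and Theorem 8.10]{EGFS1}. We need (2) and (3) only in Corollary \ref{cor:fine}.

\subsection{Graphs on surfaces}

We refer to \cite{MT} for the theory of graphs on surfaces. Throughout, $\Sigma$ is a closed connected surface, not necessarily orientable, and
\begin{equation*}
b=\dim H_1(\Sigma,\Q).
\end{equation*}
Thus $b=0$ exactly for the sphere and the projective plane. Except in Lemma \ref{lem:crossings}, embeddings of $G$ are assumed to be cellular, i.e., every face is an open disc.

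The \textit{radial graph} $R$ of an embedded graph $G$ has a vertex for each vertex and each face of $G$, and an edge for each corner of a face. It is bipartite and cellularly embedded in $\Sigma$. A closed walk in $R$ with $2L$ edges meets $G$ exactly $L$ times, and we call $L$ its \textit{length}. Any closed curve that meets $G$ at most $L$ times is homotopic to a closed walk in $R$ of length at most $L$. So $h(G)$ is the least $L\geq 0$ such that the closed walks of length at most $L$ span $H_1(\Sigma,\Q)$.

The \textit{face-width} of $G$ is the least length of a noncontractible closed walk in $R$; it is infinite when $\Sigma$ is the sphere. If $b=0$, then $h(G)=0$. Otherwise, $h(G)$ is at least the face-width.

\section{The obstruction for towers}
\label{sec:obstruction}

\subsection{A flow of one-forms}

We first extract from a solution mod $p$ an identity between polynomial one-forms on the vector space $H_1(G,\F_p)$.

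\begin{proposition}
\label{prop:forms}
If $p\nmid d(G)$, then there are homogeneous polynomials $q_e$ of degree $p-1$ on $H_1(G,\F_p)$ such that the one-forms
\begin{equation*}
\omega_e=x_e^{p-1}\,dx_e+d(x_eq_e)
\end{equation*}
form a flow on $G$.
\end{proposition}

\begin{proof}
Choose a basis $z_1,\ldots,z_r$ of $H^1(G,\F_p)$, and let $E(z)=\sum_{j<p}z^j/j!$ be the truncated exponential. The assignment $[z_i]\mapsto E(z_i)$ identifies the group algebra with the graded ring
\begin{equation*}
\F_p[z_1,\ldots,z_r]/(z_1^p,\ldots,z_r^p).
\end{equation*}
For $x=\sum a_iz_i$, we have $[x]=\prod_i E(a_iz_i)$. Its component of degree $j<p$ is $x^j/j!$, and its component of degree $p$ is
\begin{equation*}
\gamma(x)=\sum_{\substack{m_1+\cdots+m_r=p\\ 0\leq m_i<p}}\ \prod_i\frac{(a_iz_i)^{m_i}}{m_i!}.
\end{equation*}
Using $(p-1)!=-1$ and $a_i^p=a_i$, we compute
\begin{equation}
\label{eq:dgamma}
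d\gamma(x)=-x^{p-1}\,dx+\sum_i a_iz_i^{p-1}\,dz_i.
\end{equation}

Let $(b_e)$ be a solution, scaled so that $\epsilon(b_e)=1$. The component of degree $p$ of $([x_e]-1)b_e$ has the form $\gamma(x_e)-x_eq_e$, where $q_e$ has degree $p-1$. These components form a flow. The exterior derivative is well defined on them because it kills each $z_i^p$, so the one-forms $d\gamma(x_e)-d(x_eq_e)$ also form a flow. The last sum in \eqref{eq:dgamma} is linear in $x$, so its values at the $x_e$ form a flow by themselves. Subtracting this flow and changing the sign gives the proposition.
\end{proof}

\subsection{Towers}
\label{sec:towers}

Fix $n\geq 1$. Draw three meridians from the north pole $s$ of a sphere to the south pole $t$; these are the \textit{rails}, numbered $1,2,3$. Choose $3n$ latitudes, numbered from north to south. For $1\leq k\leq 3n$, let $i(k)\in\{1,2,3\}$ be the residue of $k$ modulo $3$. The $k$-th \textit{rung} is the arc of the $k$-th latitude that joins the two rails other than $i(k)$ and avoids rail $i(k)$. The rails and rungs form a planar graph with $6n+2$ vertices. The tower $T_n$ is obtained from it by adding an edge $e_\infty$ from $t$ to $s$.

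\begin{proposition}
\label{prop:tower}
If $p$ is a prime and $n\geq 2^{p-1}-1$, then $p$ divides $d(T_n)$.
\end{proposition}

We begin by choosing coordinates on $H_1(T_n,\F_p)$. Orient the rails from $s$ to $t$. For $0\leq k\leq 3n$, \textit{level} $k$ is the zone between latitudes $k$ and $k+1$, where the poles count as latitudes $0$ and $3n+1$. Let $e(i,k)$ be the edge of rail $i$ that crosses level $k$, and set
\begin{equation*}
v_i^k=x_{e(i,k)},\qquad v^k=(v_1^k,v_2^k,v_3^k),\qquad a=x_{e_\infty}=v_1^k+v_2^k+v_3^k.
\end{equation*}
Write $x_k$ for the form attached to the $k$-th rung. We orient the rungs so that
\begin{equation*}
v^k=v^{k-1}+x_k\,\alpha_{i(k)},\qquad\text{where}\quad \alpha_1=(0,1,-1),\quad \alpha_2=(-1,0,1),\quad \alpha_3=(1,-1,0).
\end{equation*}
For each $k$, the forms $v^k_1,v^k_2,v^k_3,x_1,\ldots,x_{3n}$ are coordinates on $H_1(T_n,\F_p)$. In these coordinates, let $D_j^k$ be the partial derivative with respect to $x_j$, and let $\partial_i$ be the derivative that moves $v^k$ in the direction $\alpha_i$. The operators $\partial_i$ do not depend on $k$, and $\partial_1+\partial_2+\partial_3=0$. By the chain rule,
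\begin{equation}
\label{eq:chain}
D_j^{k-1}=D_j^k\quad\text{for } j\neq k,\qquad\text{and}\qquad D_k^{k-1}=D_k^k+\partial_{i(k)}.
\end{equation}
On the subspace $W_0=\{x_1=\cdots=x_{3n}=0\}$, all $v^k$ agree, and we denote them by $v=(v_1,v_2,v_3)$.

Suppose that $p\nmid d(T_n)$, and let $q_e$ and $\omega_e$ be as in Proposition \ref{prop:forms}. Since $(x_e)$ is a flow, we may subtract $q_{e_\infty}$ from every $q_e$, and so assume that $q_{e_\infty}=0$. For $S\subset\{1,\ldots,3n\}$, define
\begin{equation*}
P_i^{k,S}=\Big(\prod_{j\in S}D_j^k\Big)\big(v_i^k\,q_{e(i,k)}\big)\Big|_{W_0}\in\F_p[v_1,v_2,v_3].
\end{equation*}
This polynomial is divisible by $v_i$ and homogeneous of degree $p-|S|$.

\begin{lemma}
\label{lem:relations}
These polynomials satisfy the following relations.
\begin{enumerate}
\item If $S\neq\emptyset$, then $\sum_iP_i^{k,S}=0$. For $S=\emptyset$, we have
\begin{equation}
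\label{eq:top}
\sum_{i=1}^3\big(v_i^{p-1}\,dv_i+dP_i^{k,\emptyset}\big)=a^{p-1}\,da.
\end{equation}
\item If $1\leq k\leq 3n$ and $k\notin S$, then $dP_i^{k-1,S}=dP_i^{k,S}$. If moreover $S\neq\emptyset$, then $P_i^{k-1,S}=P_i^{k,S}$.
\item If $1\leq k\leq 3n$, $k\notin S$, and $i=i(k)$, then
\begin{equation*}
\partial_iP_i^{k,S}=P_i^{k-1,S\cup\{k\}}-P_i^{k,S\cup\{k\}}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $e(1,k)$, $e(2,k)$, $e(3,k)$, and $e_\infty$ form a cut, so $\sum_i\omega_{e(i,k)}=a^{p-1}da$. Restricting to $W_0$ gives \eqref{eq:top}. Contracting instead with $D_j^k$, which kills $v_i^k$ and $a$, gives $\sum_iD_j^k(v_i^kq_{e(i,k)})=0$. This proves (1).

For (2), the difference $\omega_{e(i,k)}-\omega_{e(i,k-1)}$ is either zero or, up to sign, the one-form of the $k$-th rung. So it pulls back to zero on the hyperplane $x_k=0$. On this hyperplane $v^k=v^{k-1}$, and therefore $v_i^kq_{e(i,k)}$ and $v_i^{k-1}q_{e(i,k-1)}$ have the same differential there. The vector fields $D_j^k=D_j^{k-1}$ with $j\neq k$ are tangent to the hyperplane, and (2) follows.

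Finally, if $i=i(k)$, then $e(i,k-1)=e(i,k)$. So (3) is a consequence of \eqref{eq:chain}.
\end{proof}

Given a level $k$ and a set $S$, let $j_-\leq k<j_+$ be the consecutive elements of $S\cup\{0,3n+1\}$ that surround $k$. The \textit{gap} of $(k,S)$ is the set of rungs $j$ with $j_-<j<j_+$. Set
\begin{equation*}
\nu(r)=3(2^{r-1}-1),\qquad\text{so that}\qquad \nu(1)=0\quad\text{and}\quad \nu(r+1)=2\nu(r)+3.
\end{equation*}

\begin{lemma}
\label{lem:gap}
Let $1\leq r\leq p$. Suppose that $|S|=p-r$ and that the gap of $(k,S)$ has at least $\nu(r)$ elements. Then $\partial_iP_i^{k,S}=0$ for $i=1,2,3$. If $r<p$, then $P_i^{k,S}=0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Write $P_i=P_i^{k,S}$, and use induction on $r$. If $r=1$, then each $P_i$ is a scalar multiple of $v_i$. Their sum is zero by Lemma \ref{lem:relations}(1), so they all vanish.

Let $r\geq 2$. The gap contains three consecutive rungs with at least $\nu(r-1)$ further rungs on either side. If $j$ is one of these three, then the gaps of $(j-1,S\cup\{j\})$ and $(j,S\cup\{j\})$ each have at least $\nu(r-1)$ elements. The inductive hypothesis and Lemma \ref{lem:relations}(3) give $\partial_{i(j)}P_{i(j)}^{j,S}=0$. By Lemma \ref{lem:relations}(2), we may replace the level $j$ by $k$. As $i(j)$ takes all three values, this proves the first statement.

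Now assume $r<p$. The polynomial $P_1$ has degree less than $p$ and is killed by $\partial_1$, so it lies in $\F_p[v_1,a]$. Applying $\partial_2\partial_3$ to $P_1+P_2+P_3=0$, we get
\begin{equation*}
0=\partial_2\partial_3P_1=-\partial_2^2P_1.
\end{equation*}
On $\F_p[v_1,a]$, the operator $\partial_2$ is $-\partial/\partial v_1$. So $P_1$ has degree at most $1$ in $v_1$, and since it is divisible by $v_1$, it is a scalar multiple of $v_1a^{r-1}$. In the same way, each $P_i$ is a scalar multiple of $v_ia^{r-1}$. Their sum is zero, so they all vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Suppose that $p\nmid d(T_n)$, and let $P_i=P_i^{0,\emptyset}$. The gap of $(0,\emptyset)$ has $3n\geq\nu(p)$ elements, so $\partial_iP_i=0$ by Lemma \ref{lem:gap}. Contracting \eqref{eq:top} with $\partial_3$ gives
\begin{equation*}
v_1^{p-1}-v_2^{p-1}+\partial_3P_1+\partial_3P_2=0.
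\end{equation*}
Apply $\partial_2$, which kills $v_2$ and $P_2$ and takes $v_1$ to $-1$. Since $\partial_3P_1=-\partial_2P_1$, we obtain
\begin{equation*}
\partial_2^2P_1=v_1^{p-2},\qquad\text{and hence}\qquad \partial_2^pP_1=\pm(p-2)!\neq 0.
\end{equation*}
This is impossible, because the $p$-th power of a derivation with constant coefficients is zero in characteristic $p$.
\end{proof}

\section{Solutions from short curves}
\label{sec:short}

The goal of this section is the following upper bound. It needs no hypothesis on the face-width.

\begin{proposition}
\label{prop:upper}
There are positive integers $N_0=1,N_1,N_2,\ldots$ with the following property. If $G$ is embedded in $\Sigma$ and $h(G)\leq L$, then $d(G)$ divides $2N_{2bL}$. In particular, $d(G)$ divides $2$ when $\Sigma$ is the sphere or the projective plane.
\end{proposition}

On the sphere, the flow $(x_e)$ is the boundary of a $2$-chain, and applying a function to the coefficients of this chain produces a new flow. On a general surface, such a chain exists only after cutting along a system of curves. Each point where these curves cross $G$ then imposes one condition on the function. The next lemma shows that any fixed number of these conditions can be met.

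\begin{lemma}
\label{lem:phi}
Let $k\geq 0$, let $A=\Q[u_i^{\pm1},v_i^{\pm1},w_i^{\pm1}\,:\,1\leq i\leq k]$, and let $I\subset A$ be the augmentation ideal. There is a Laurent polynomial $\varphi\in A[z^{\pm1}]$ such that $\varphi(z^{-1})=-\varphi(z)$, $\varphi'(1)\equiv 2 \bmod I$, and
\begin{equation}
\label{eq:parallelogram}
\varphi(u_iv_iw_i)-\varphi(u_iv_i)-\varphi(u_iw_i)+\varphi(u_i)=0\qquad\text{for } 1\leq i\leq k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda:A[z^{\pm1}]\to A^k$ be the $A$-linear map given by the left-hand sides of \eqref{eq:parallelogram}. Set $\xi=z-z^{-1}$, and let $B\subset A^k$ be the submodule generated by the $\lambda(\xi^{2j+1})$ with $j\geq1$. As formal power series at $z=1$, we have
\begin{equation*}
2\log z=2\operatorname{arcsinh}(\xi/2)=\xi+\sum_{j\geq1}r_j\,\xi^{2j+1}\qquad\text{with } r_j\in\Q.
\end{equation*}
For each $m\geq1$, the logarithm is a homomorphism from the group of monomials of $A$ to the additive group $A/I^m$. It therefore satisfies \eqref{eq:parallelogram} modulo $I^m$, and so $\lambda(\xi)\in B+I^mA^k$ for every $m$.

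By Krull's intersection theorem \cite[Theorem 10.17]{AM}, applied to $A^k/B$, there is a $c_0\in1+I$ with $c_0\lambda(\xi)\in B$. Write $c_0\lambda(\xi)$ as a finite sum $\sum_{j\geq1}c_j\lambda(\xi^{2j+1})$. Then
\begin{equation*}
\varphi=c_0\,\xi-\sum_{j\geq1}c_j\,\xi^{2j+1}
\end{equation*}
has the required properties.
\end{proof}

Fix such a $\varphi$ for each $k$, and let $N_k$ be a common denominator of its rational coefficients. For $k=0$, take $\varphi=z-z^{-1}$ and $N_0=1$.

\begin{lemma}
\label{lem:crossings}
Let $G$ and $\Gamma$ be graphs embedded in $\Sigma$, not necessarily cellularly, where $\Gamma$ may be empty or disconnected. Suppose that they meet transversally in at most $k$ points, none of which is a vertex, and that $H_1(\Gamma,\Q)\to H_1(\Sigma,\Q)$ is surjective. Then $G$ has a solution mod $p$ for every prime $p\nmid 2N_k$.
\end{lemma}

\begin{proof}
Choose a triangulation of $\Sigma$ that contains $G\cup\Gamma$ as a subcomplex, and orient its triangles arbitrarily. Let $w$ be an integral cycle of $G$. By hypothesis, there is a rational $2$-chain $y$ such that $\partial y$ agrees with $w$ outside $\Gamma$.

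We claim that $y$ may be chosen with coefficients in $\frac12\Z$. If two triangles share an edge outside $\Gamma$, then their coefficients agree modulo $\Z$ once their orientations are matched across that edge. On an orientable component of $\Sigma\setminus\Gamma$, we can therefore make $y$ integral by subtracting a multiple of the fundamental chain of the component, whose boundary lies in $\Gamma$. On a nonorientable component, each coefficient is congruent to its negative modulo $\Z$. This proves the claim.

Apply the claim to a basis of $H_1(G,\Z)$. Since $p$ is odd, we obtain a $2$-chain $\sum_\sigma y_\sigma\,\sigma$, with coefficients in $H^1(G,\F_p)$, whose boundary agrees with $\sum_ex_e\,e$ outside $\Gamma$.

Consider the $i$-th point of $G\cap\Gamma$, and orient a neighborhood of it. With respect to this orientation, the coefficients of the $2$-chain are constant on each of the four sectors cut out by $G\cup\Gamma$. Call them $z_1,z_2,z_3,z_4$ in cyclic order, where $G$ separates $z_1$ from $z_2$ and $z_4$ from $z_3$. The differences $z_1-z_2$ and $z_4-z_3$ both record the flow along the same edge of $G$, so they are equal. Define a ring homomorphism
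\begin{equation*}
\Z[1/N_k][u_i^{\pm1},v_i^{\pm1},w_i^{\pm1}]\to\F_p[H^1(G,\F_p)],\qquad u_i\mapsto[z_3],\quad v_i\mapsto[z_2-z_3],\quad w_i\mapsto[z_4-z_3],
\end{equation*}
sending any unused variables to $1$. We use it to view $\varphi$ as a Laurent polynomial over the group algebra. Then \eqref{eq:parallelogram} becomes
\begin{equation}
\label{eq:straight}
\varphi([z_1])-\varphi([z_2])=\varphi([z_4])-\varphi([z_3]).
\end{equation}

Now consider the $1$-cycle
\begin{equation*}
F=\partial\Big(\sum_\sigma\varphi([y_\sigma])\,\sigma\Big).
\end{equation*}
Because $\varphi(z^{-1})=-\varphi(z)$, it does not depend on the orientations of the triangles. It vanishes on every edge of the triangulation outside $G\cup\Gamma$. By \eqref{eq:straight}, its value along an edge $e$ of $G$ does not change at a crossing with $\Gamma$. So $F$ has a single value $F_e$ along $e$. No vertex of $G$ lies on $\Gamma$, and hence $(F_e)$ is a flow on $G$.

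Each $F_e$ has the form $\varphi([z+x_e])-\varphi([z])$ for some $z\in H^1(G,\F_p)$. Writing $\varphi(X)-\varphi(Y)=(X-Y)\psi(X,Y)$, we get
\begin{equation*}
F_e=([x_e]-1)\,b_e\qquad\text{where}\qquad b_e=[z]\,\psi([z+x_e],[z]).
\end{equation*}
Since $\epsilon(b_e)=\epsilon(\varphi'(1))=2$, the family $(b_e)$ is a solution mod $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Choose $b$ closed walks of length at most $L$ in the radial graph that span $H_1(\Sigma,\Q)$. Their union $\Gamma$ has at most $2bL$ edges. Around each vertex of $G$ that lies on $\Gamma$, draw a small circle, and replace the part of $G$ inside the circle by the circle itself. The resulting graph $G'$ has $G$ as a minor, and it crosses each edge of $\Gamma$ exactly once. By Lemma \ref{lem:crossings}, every prime factor of the squarefree integer $d(G')$ divides $2N_{2bL}$. Now apply Theorem \ref{thm:EGFS}(1).
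\end{proof}

\section{Bounded obstructions and excluded towers}
\label{sec:main}

In this section, we prove Theorem \ref{thm:main}. The remaining ingredient is a statement about embedded graphs alone.

\begin{proposition}
\label{prop:minor}
For each surface $\Sigma$, there is a constant $c(\Sigma)\geq 2$ with the following property. If $G$ is embedded in $\Sigma$ with face-width at least $3$, and $h(G)\geq c(\Sigma)\,n$ for some $n\geq1$, then $T_n$ is a minor of $G$.
\end{proposition}

The proposition is vacuous when $b=0$, so assume $b\geq1$. We first find a cohomology class that is small on every closed walk of the radial graph $R$. Schrijver \cite{Schrijver} uses the geometry of numbers in a similar way for graphs on the torus.

\begin{lemma}
\label{lem:class}
Let $M=\lfloor h(G)/b!\rfloor$. There is a primitive class $\eta\in H^1(\Sigma,\Z)$ such that every closed walk $\gamma$ in $R$ has at least $M|\eta(\gamma)|$ edges.
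\end{lemma}

\begin{proof}
For a real $1$-chain $z$ on a graph, write $|z|=\sum_e|z_e|$. Define a norm on $H_1(\Sigma,\R)$ by letting $\|\alpha\|$ be the least value of $|z|$ over the real cycles $z$ on $R$ of class $\alpha$.

We claim that every integral class $\alpha$ lies in the span of the closed walks of length at most $\|\alpha\|$. This is a standard rounding argument. Write a minimizing cycle as $z=z_0+\partial y$, where $z_0$ is an integral cycle and $y$ is a real $2$-chain. Lift all three to the orientation double cover of $\Sigma$, and orient the faces of the cover coherently. For $0\leq\theta<1$, set
\begin{equation*}
z^\theta=\tilde z_0+\partial\lfloor\tilde y+\theta\rfloor,
\end{equation*}
where the floor is applied to each coefficient. The coefficient of an edge $e$ in $z^\theta$ is $\lfloor\tilde z_e\rfloor$ or $\lceil\tilde z_e\rceil$, and its average over $\theta$ is $\tilde z_e$. These two integers never have opposite signs, so the average of $|z^\theta|$ is $|\tilde z|=2\|\alpha\|$. Choose $\theta$ with $|z^\theta|\leq2\|\alpha\|$. The image of $z^\theta$ in $R$ is an integral cycle of real class $2\alpha$, and it decomposes into closed walks with at most $2\|\alpha\|$ edges. This proves the claim.

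By the claim, the last successive minimum $\lambda_b$ of the lattice of integral classes is at least $h(G)$. Mahler's transference theorem \cite[Chapter VIII, \S5]{Cassels} states that $\lambda_b\lambda_1^*\leq b!$, where $\lambda_1^*$ is the first minimum of the dual lattice $H^1(\Sigma,\Z)$ in the dual norm. A shortest nonzero vector $\eta$ of the dual lattice is thus primitive and has norm at most $b!/h(G)$, as required.
\end{proof}

\begin{lemma}
\label{lem:cycles}
With $M$ as above, $G$ contains $\lfloor M/2\rfloor$ pairwise disjoint cycles, none of which separates $\Sigma$.
\end{lemma}

\begin{proof}
We may assume $M\geq2$. Let $\widehat\Sigma\to\Sigma$ be the infinite cyclic cover defined by $\eta$, with deck transformation $\tau$. Let $\widehat G$ and $\widehat R$ be the preimages of $G$ and $R$, and let $\delta$ be the graph distance in $\widehat R$. Fix a vertex $u_0$ of $\widehat R$. By Lemma \ref{lem:class}, we have $\delta(u_0,\tau^ju_0)\geq|j|M$, so the function
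\begin{equation*}
f(u)=\min_{j\in\Z}\big(\delta(u,\tau^ju_0)+jM\big)
\end{equation*}
is well defined on the vertices and faces of $\widehat G$. It changes by at most $1$ along each edge of $\widehat R$, and $f(\tau u)=f(u)+M$.

For $j\in\Z$, consider the edges of $\widehat G$ that have a face with $f\geq j$ on one side and a face with $f<j$ on the other. They form a finite mod $2$ cycle $\widehat B_j$, and $f$ takes the value $j-1$ or $j$ at each of its vertices. Let $B_j$ be its image in $G$ as a mod $2$ cycle. Since $f$ is well defined modulo $M$ on the vertices of $G$, the cycles $B_2,B_4,\ldots,B_{2\lfloor M/2\rfloor}$ are pairwise disjoint.

Choose a closed curve transverse to $G$ on which $\eta$ takes the value $1$. Its preimage in $\widehat\Sigma$ is a line along which $f$ goes from $-\infty$ to $+\infty$, so this line crosses $\widehat B_j$ an odd number of times. Therefore $B_j$ is nonzero in $H_1(\Sigma,\F_2)$. It contains a simple cycle with nonzero mod $2$ class, and such a cycle does not separate $\Sigma$.
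\end{proof}

The next lemma is a familiar rerouting statement from the theory of graph minors, compare \cite{DKMW}. We include a proof of the form that we need.

\begin{lemma}
\label{lem:reroute}
Let $s$ and $t$ be vertices of a graph in the sphere. Suppose that the graph contains three internally disjoint paths from $s$ to $t$, and $r$ disjoint cycles that avoid $s$ and $t$ and separate them. Then the paths and cycles may be chosen so that each path meets each cycle in a single subpath.
\end{lemma}

\begin{proof}
Choose the paths and cycles so that their union has as few edges as possible. Number the cycles $D_1,\ldots,D_r$ from $s$ to $t$, and set $D_0=\{s\}$ and $D_{r+1}=\{t\}$. A \textit{link} is a nontrivial subpath of one of the three paths that meets $\bigcup D_j$ exactly in its two ends. The ends of a link lie on the same $D_j$ or on consecutive ones.

Suppose that a link $Q$ has both ends on $D_j$. Then $1\leq j\leq r$, and replacing a suitable arc $S$ of $D_j$ by $Q$ gives another cycle that separates $s$ from $t$. Some edge of $S$ lies on none of the three paths, since their union contains no cycle avoiding $s$. So the replacement removes an edge from the union, a contradiction. Hence every link joins consecutive $D_j$.

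If the lemma fails, then one of the paths, say $P$, has a \textit{peak} at some $D_j$. By this we mean a subpath $Q$ consisting of a link from $D_{j-1}$ to $D_j$, a possibly trivial arc of $D_j$, and a link back to $D_{j-1}$. Necessarily $2\leq j\leq r$. Choose a peak with $j$ minimal. Together with an arc $S$ of $D_{j-1}$, the path $Q$ bounds an open disc $\Delta$ that lies between $D_{j-1}$ and $D_j$.

If $S$ meets neither of the other two paths, we can reroute $P$ through $S$. This removes the two links of $Q$ from the union, a contradiction. So another path $P'$ meets $S$, and it does so in the interior of $S$. No link of $P'$ enters $\Delta$, because such a link would have both ends on $D_{j-1}$. Therefore $P'$ reaches $S$ from $D_{j-2}$ and then returns to $D_{j-2}$. This is a peak at $D_{j-1}$, which contradicts the choice of $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minor}]
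There is a constant $\kappa=\kappa(\Sigma)\geq1$ such that any collection of disjoint noncontractible simple closed curves on $\Sigma$ falls into at most $\kappa$ homotopy classes \cite[\S4.2]{MT}. Set $c(\Sigma)=10\,\kappa\,b!$ and $m=3n+2$. By Lemma \ref{lem:cycles}, the graph $G$ contains $5\kappa n\geq\kappa m$ disjoint nonseparating cycles, so $m$ of them are homotopic. Disjoint homotopic noncontractible simple closed curves are two-sided and parallel \cite{Epstein}. We may therefore number these cycles $C_1,\ldots,C_m$ so that they lie in this order in a closed annulus $U$ bounded by $C_1$ and $C_m$.

Because $C_1$ is nonseparating, the closure of $\Sigma\setminus U$ is connected. It is a union of closed faces of $G$, so its intersection with $G$ is also connected. Hence $G$ contains a path $Q$ from $C_m$ to $C_1$ that meets $U$ only at its ends.

Next, $G\cap U$ contains three disjoint paths from $C_1$ to $C_m$. Otherwise, by Menger's theorem, some set of at most two vertices meets all such paths. By planar duality in the annulus \cite{RS}, there is then a simple closed curve in $U$, homotopic to $C_1$, that meets $G$ only in those vertices. This is impossible because the face-width is at least $3$.

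Contract $C_1$ to a vertex $s$ and $C_m$ to a vertex $t$. Then $G\cap U$ becomes a graph in the sphere that satisfies the hypotheses of Lemma \ref{lem:reroute} with $r=3n$. Take the three paths given by that lemma as rails. Each rail meets the cycles in their order from $s$ to $t$. As the $k$-th rung, take the arc of the $k$-th cycle that joins the two rails other than $i(k)$ and is internally disjoint from all three rails. Together with $Q$, these paths form a subdivision of $T_n$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be a closed surface and $\cG$ a collection of graphs embedded in $\Sigma$ with face-width at least $3$. The following are equivalent.
\begin{enumerate}
\item The integers $d(G)$, for $G\in\cG$, are bounded.
\item There is an $n$ such that no graph in $\cG$ has $T_n$ as a minor.
\item The integers $h(G)$, for $G\in\cG$, are bounded.
\end{enumerate}
\end{theorem}

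\begin{proof}
Suppose (1) holds, and choose a prime $p$ that divides none of the $d(G)$. Let $n=2^{p-1}$. By Proposition \ref{prop:tower} and Theorem \ref{thm:EGFS}(1), no graph in $\cG$ has $T_n$ as a minor, so (2) holds. If (2) holds, then $h(G)<c(\Sigma)\,n$ for every $G\in\cG$ by Proposition \ref{prop:minor}, which gives (3). Finally, (3) implies (1) by Proposition \ref{prop:upper}.
\end{proof}

\begin{example}
The Cartesian product of cycles of lengths $l,m\geq3$ embeds in the torus with face-width $\min(l,m)$ and $h=\max(l,m)$. So $d$ is unbounded on these grids, even when $l=3$.

On the other hand, take any two simplicial triangulations of the projective plane, remove a triangle from each, and glue them along the boundaries. The result triangulates the Klein bottle, whose rational first homology is spanned by the common boundary. So $h\leq3$, and $d$ is bounded on these graphs no matter how fine the two triangulations are.
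\end{example}

\begin{corollary}
\label{cor:fine}
Let $p$ be a prime, and let $G$ be embedded in $\Sigma$ with face-width at least $c(\Sigma)2^{p-1}$. Then $p\nmid d(G)$ if and only if $\Sigma$ is the sphere, or $p$ is odd and $\Sigma$ is the projective plane. In all other cases, no multiple of the minimal curve class prime to $p$ is algebraic on the very general fiber of a degeneration with graph $G$.
\end{corollary}

\begin{proof}
If $b\geq1$, then $h(G)$ is at least the face-width, so $p$ divides $d(G)$ by Propositions \ref{prop:minor} and \ref{prop:tower} and Theorem \ref{thm:EGFS}(1). If $b=0$, then $d(G)$ divides $2$ by Proposition \ref{prop:upper}. A graph of face-width at least $3$ in the projective plane is not planar \cite{RV}, so Theorem \ref{thm:EGFS}(2) gives $d(G)=2$ for the projective plane and $d(G)=1$ for the sphere. The last statement follows from Theorem \ref{thm:EGFS}(3).
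\end{proof}

\end{document}
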